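\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lm}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\hf}{\tfrac12}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\numberwithin{equation}{section}

\title{An exact Ponzano--Regge formula: positivity and summability\\
of the complete asymptotic expansion of the $6j$ symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For spins defining a Euclidean tetrahedron, the $SU(2)$ $6j$ symbol has a complete asymptotic
expansion whose terms alternate between cosines and sines of the Regge action. We prove that the
coefficients are the moments of a probability measure on the real line. The $6j$ symbol is given
exactly by an integral against this measure, however small the spins and however flat the
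tetrahedron. As a consequence the expansion always diverges, but its Borel sum equals the $6j$
symbol, its Pad\'e approximants converge to it, and the error after $2n$ terms is smaller than the
first omitted coefficient. The case $n=0$ is the sharp inequality $|\{6j\}|<(12\pi V)^{-1/2}$, where
$V$ is the volume of the tetrahedron.
\end{abstract}

\section{Introduction}

The $6j$ symbol is the vertex amplitude of the Ponzano--Regge model, and its behaviour at large
spins ties that model to Regge calculus. Assign to the six spins the lengths $l_e=j_e+\frac12$, with
the four triads as faces. Suppose that these lengths form a Euclidean tetrahedron with volume $V>0$
and exterior dihedral angles $\theta_e$, and put
\[
 S=\sum_e l_e\theta_e,\qquad \omega=S+\frac\pi4 .
\]
Ponzano and Regge \cite{PR} found the leading term of the expansion
\begin{equation}\label{eq:DL}
 \{6j\}\sim\frac1{\sqrt{12\pi V}}
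 \bigl(\cos\omega-m_1\sin\omega-m_2\cos\omega+m_3\sin\omega+\dots\bigr),
\end{equation}
and Roberts \cite{Roberts} proved it. Dupuis and Livine \cite{DL} computed $m_1$ and conjectured that
\eqref{eq:DL} holds to all orders, with $m_k$ real and homogeneous of degree $-k$ in the lengths.
Kami\'nski and Steinhaus \cite{KS} proved this conjecture with a coherent state method.

An asymptotic expansion along a ray says nothing about any one $6j$ symbol. In particular it leaves
open whether the amplitude contains contributions that are invisible to all orders. In this paper we
replace \eqref{eq:DL} by an identity, which shows that there are none.

\subsection{The exact formula}

Let $\T\subset\R_+^6$ be the set of edge lengths of non-degenerate Euclidean tetrahedra. It is
connected, since in the squared lengths it is the cone of positive definite Gram matrices. For
$l\in\T$ let $\alpha_1\le\dots\le\alpha_4$ be the perimeters of the faces, let
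$\beta_1\le\beta_2\le\beta_3$ be those of the three skew quadrilaterals, and put $\beta_0=0$. Then
$\alpha_4<\beta_1$ and $\sum\alpha_i=\sum\beta_j$. We shall also see that $\pi\alpha_4<S<\pi\beta_1$.

\begin{thm}\label{thm:main}
For every $l\in\T$ there is a probability density $\rho_l$ on $\R$, given explicitly by
\eqref{eq:rho}, with the following properties.
\begin{itemize}
\item[(a)] $\rho_l(y)>0$ for $y\ne0$, and $\rho_{cl}(y)=c\rho_l(cy)$ for $c>0$. As $y\to+\infty$,
\begin{equation}\label{eq:tails}
 \rho_l(y)\sim\frac1{2\pi y}\sum_{j=1}^3e^{-2y(\pi\beta_j-S)},\qquad
 \rho_l(-y)\sim\frac1{2\pi y}\sum_{i=1}^4e^{-2y(S-\pi\alpha_i)} .
\end{equation}
\item[(b)] For all admissible spins with $l=(j_e+\frac12)_e\in\T$,
\begin{equation}\label{eq:exact}
 \{6j\}=\frac1{\sqrt{12\pi V}}\int_\R\frac{\cos\omega-y\sin\omega}{1+y^2}\,\rho_l(y)\,dy .
\end{equation}
\end{itemize}
\end{thm}

Expanding $(1+y^2)^{-1}$ gives \eqref{eq:DL} with $m_k=\int y^k\rho_l(y)\,dy$. The alternation of
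cosines and sines thus says that $\rho_l$ is real. Its positivity yields much more.

\begin{cor}\label{cor:main}
For all admissible spins with $l\in\T$ the following statements hold.
\begin{itemize}
\item[(i)] For every $n\ge0$,
\begin{equation}\label{eq:bound}
 \Bigl|\sqrt{12\pi V}\,\{6j\}-\sum_{k=0}^{2n-1}m_k\cos\Bigl(\omega+\frac{k\pi}2\Bigr)\Bigr|<m_{2n}.
\end{equation}
In particular $|\{6j\}|<1/\sqrt{12\pi V}$. For no $n$ can $m_{2n}$ be replaced by $c\,m_{2n}$ with a
constant $c<1$.
\item[(ii)] The series $\sum_k i^km_kz^k$ is Borel summable at $z=1$, and its $[n-1/n]$ Pad\'e
approximants converge there. Both methods give the same value $\Phi$, and
$\sqrt{12\pi V}\,\{6j\}=\Re(e^{i\omega}\Phi)$.
\item[(iii)] $0<|\Phi|<1$ and $|\arg\Phi|<\pi/4$. In particular, if
$S\in[\frac\pi2,\pi]+\pi\mathbb Z$, then $\{6j\}$ is non-zero and has the sign of $\cos\omega$.
\item[(iv)] The series has radius of convergence zero. As $n\to\infty$,
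\[
 m_{2n}\sim\frac{(2n-1)!}{2\pi}\Bigl(\sum_{j=1}^3(2\pi\beta_j-2S)^{-2n}
 +\sum_{i=1}^4(2S-2\pi\alpha_i)^{-2n}\Bigr).
\]
\end{itemize}
\end{cor}

\subsection{Relation to earlier work}

Other derivations of the leading term are given in \cite{FL,Gurau}, and an approximation that is
uniform across the caustics in \cite{LY}. For general graphs, Costantino and March\'e \cite{CM} found
the leading term under non-degeneracy hypotheses. Garoufalidis and van der Veen \cite{GV} proved that
every spin network has a complete expansion with at most factorially growing coefficients. All these
results are asymptotic. To our knowledge, neither the positivity, nor the equality of the $6j$ symbol
with its Borel sum, nor the bound $(12\pi V)^{-1/2}$ has been established before. In the Edmonds
limit this bound turns into the sharp Bernstein inequality
$\sin\theta\,P_n(\cos\theta)^2\le 2/(\pi(n+\frac12))$ for Legendre polynomials \cite{AH}.

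Our model for Theorem~\ref{thm:main} is Nemes' representation of the coefficients and remainders of
Debye's expansion of the Hankel functions \cite{Nemes}, which builds on \cite{Boyd,BH}. There the
density is essentially a Macdonald function, whose positivity is classical. Here the positivity is
the main difficulty. The Barnes integrals that we use are Wilson functions \cite{Groenevelt}. Their
symmetry, Lemma~\ref{lm:sym}, goes back to Bailey and was described as an action of the Weyl group
$W(D_5)$ by Mishev \cite{Mishev}; see also \cite{VW}. The geometry of the stationary point is taken
from \cite{Gurau,DL}.

\subsection{Organization of the paper}

In section~\ref{sec:barnes} we split the $6j$ symbol into two waves $\Phi_\pm$ that are holomorphic in
a scale parameter $\lambda$. Section~\ref{sec:stat} determines their limits in the half-plane
$\Re\lambda\ge0$. In section~\ref{sec:real} we show that on the imaginary axis they satisfy two
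reality conditions, governed by the roots of an elementary quadratic polynomial. In
section~\ref{sec:pos} we prove that their imaginary parts are positive there, by deforming the
tetrahedron and applying Hopf's boundary lemma. The theorem then follows from Cauchy's formula. We end
with a discussion in section~\ref{sec:disc}. The deformation argument needs an inequality for the two
roots and one tetrahedron to start from. These are supplied in appendices~\ref{app:roots}
and~\ref{app:equi}.

\section{Barnes integrals and the $6j$ symbol}\label{sec:barnes}

\subsection{The two waves}

For $l\in\T$ and $\Re\lambda\ge0$ define
\begin{equation}
 H(t)=\frac{\prod_{i=1}^4\Gamma(t-\lambda\alpha_i+\hf)\prod_{j=1}^3\Gamma(\lambda\beta_j-t)}
 {\Gamma(1+t)},\qquad
 J_\pm(\lambda)=\frac1{2\pi i}\int H(t)\,e^{\pm i\pi t}\,dt .
\end{equation}
The contour is an upward vertical line with $\alpha_4\Re\lambda-\frac12<\Re t<\beta_1\Re\lambda$, and
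the integrands decay exponentially on it. Define $\Delta(\lambda)$, positive for $\lambda\ge0$, by
\begin{equation}
 \Delta(\lambda)^2=\prod_{i=1}^4
 \frac{\prod_{j=1}^3\Gamma(\hf+\lambda(\beta_j-\alpha_i))}{\Gamma(\hf+\lambda\alpha_i)} .
\end{equation}
The functions $J_\pm$ and $\Delta^{\pm1}$ are holomorphic in a neighbourhood of the closed right
half-plane. We put
\begin{equation}\label{eq:Phi}
 \Phi_\pm(\lambda)=\sqrt{\frac{12V}{\pi}}\;\lambda^{3/2}\,e^{\pm i(\pi/4-\lambda S)}\,
 \frac{J_\pm(\lambda)}{\Delta(\lambda)} .
\end{equation}
Then $\Phi_-(\lambda)=\overline{\Phi_+(\bar\lambda)}$, and rescaling $l$ has the same effect as
rescaling $\lambda$.

\subsection{Symmetry transformations}

For purely imaginary $\xi_1,\dots,\xi_4$ and $\eta_0,\dots,\eta_3$ with $\sum\xi_i=\sum\eta_j$ let
\begin{equation}
 L(\xi;\eta_0,\eta_1|\eta_2,\eta_3)=\frac1{2\pi i}\int_{\Re t=-1/4}
 \frac{\Gamma(\eta_2-t)\Gamma(\eta_3-t)\prod_i\Gamma(t-\xi_i+\hf)}
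 {\Gamma(1+t-\eta_0)\Gamma(1+t-\eta_1)}\,dt .
\end{equation}
Write $g_{ji}=\Gamma(\hf+\eta_j-\xi_i)$ and $\hat L=L/\prod_ig_{2i}g_{3i}$. Clearly $\hat L$ is
invariant under a common translation of the parameters, under permutations of the $\xi_i$, and under
$\eta_0\leftrightarrow\eta_1$ and $\eta_2\leftrightarrow\eta_3$.

\begin{lm}\label{lm:sym}
With $2s=\xi_1+\xi_2-\eta_0-\eta_2$, the function $\hat L$ is invariant under
\begin{equation}\label{eq:move}
 (\xi;\eta)\mapsto(\xi_1-s,\xi_2-s,\xi_3+s,\xi_4+s;\ \eta_0+s,\eta_1-s\,|\,\eta_2+s,\eta_3-s).
\end{equation}
Moreover $\hat L(\xi;\eta_0,\eta_1|\eta_2,\eta_3)=\hat L(-\xi;-\eta_2,-\eta_3|-\eta_0,-\eta_1)$.
\end{lm}

\begin{proof}
Let $\mathbf F(a,b;c;z)={}_2F_1(a,b;c;z)/\Gamma(c)$. Barnes' integral for $\mathbf F$ and the
Mellin--Parseval formula give
\begin{multline*}
 \frac{L}{g_{21}g_{22}g_{33}g_{34}}=\int_0^\infty x^{\eta_2-\eta_3}\,
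 \mathbf F(\hf+\eta_2-\xi_1,\hf+\eta_2-\xi_2;1+\eta_2-\eta_0;-x)\\
 \times\mathbf F(\hf+\eta_3-\xi_3,\hf+\eta_3-\xi_4;1+\eta_3-\eta_1;-1/x)\,\frac{dx}x .
\end{multline*}
Apply Euler's transformation $\mathbf F(a,b;c;z)=(1-z)^{c-a-b}\mathbf F(c-a,c-b;c;z)$ to both
factors. This produces $(1+x)^{2s}(1+1/x)^{-2s}=x^{2s}$, and the result is the same integral with the
parameters \eqref{eq:move}. The factors $g_{23},g_{24},g_{31},g_{32}$ do not change, which proves the
invariance. For the last claim translate the parameters so that $\sum\xi_i=0$. Apply \eqref{eq:move},
and apply it again with the pairs $(\xi_1,\xi_2)$ and $(\xi_3,\xi_4)$ exchanged.
\end{proof}

We write $L_{jk}$ for $L$ at $\xi=\lambda\alpha$, $\eta=\lambda\beta$, with $\lambda\beta_j$ and
$\lambda\beta_k$ in front of the bar. The reflection formula for $\Gamma$ gives
\begin{equation}\label{eq:L01}
 2\pi i\,L_{01}=e^{i\pi\lambda\beta_1}J_--e^{-i\pi\lambda\beta_1}J_+ .
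\end{equation}
For imaginary parameters, reversing all signs conjugates $L$. Hence Lemma~\ref{lm:sym} implies
\begin{equation}\label{eq:conj}
 L_{01}=\Delta^2\prod_{i=1}^4\frac{\cos\pi\lambda(\beta_1-\alpha_i)}{\pi}\cdot\overline{L_{23}}
 \qquad(\lambda\in i\R),
\end{equation}
together with the relations obtained by permuting the indices $1,2,3$.

\subsection{Evaluation at admissible spins}

\begin{lm}\label{lm:racah}
For admissible spins with $l\in\T$ we have
$\sqrt{12\pi V}\,\{6j\}=\Re\bigl(e^{i\omega}\Phi_+(1)\bigr)$.
\end{lm}

\begin{proof}
Here $\beta_j\in\mathbb Z$ and $\alpha_i\in\frac12+\mathbb Z$. Racah's formula reads
\[
 \{6j\}=\Delta(1)\sum_{t=1}^{\beta_1}
 \frac{(-1)^t\,\Gamma(t)}{\prod_i\Gamma(t-\alpha_i+\hf)\prod_{j=1}^3\Gamma(1+\beta_j-t)} .
\]
For $\lambda\in i\R_+$ the substitution $t\to-t$ gives
\[
 \overline{L_{23}}=\frac1{2\pi i}\int_{\Re t=1/4}
 \frac{\Gamma(t)\Gamma(t-\lambda\beta_1)\prod_i\Gamma(\hf+\lambda\alpha_i-t)}
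 {\Gamma(1+\lambda\beta_2-t)\Gamma(1+\lambda\beta_3-t)}\,dt .
\]
Insert this in \eqref{eq:conj} and continue analytically through the first quadrant to $\lambda$ near
$1$. The poles $t=\lambda\beta_1-n$ with $0\le n<\beta_1$ cross the contour, so their residues must be
added. After multiplication by the prefactor in \eqref{eq:conj}, the $n$th residue becomes
\[
 \frac{(-1)^n\Delta^2\,\Gamma(t)}
 {\prod_i\Gamma(t-\lambda\alpha_i+\hf)\prod_{j=1}^3\Gamma(1+\lambda\beta_j-t)},
 \qquad t=\lambda\beta_1-n .
\]
At $\lambda=1$ the remaining integral is finite and the cosines in front of it vanish. Thus
$L_{01}=(-1)^{\beta_1}\Delta\{6j\}$. By \eqref{eq:L01},
$\{6j\}=\Re\bigl(iJ_+(1)/\pi\Delta(1)\bigr)$, which is the claim.
\end{proof}

For example, if all spins vanish, then $iJ_+(1)/\pi\Delta(1)=1+i/\pi$.

\section{Stationary point analysis}\label{sec:stat}

\subsection{The stationary point}

Let $\mathcal A(\tau)=\prod_i(\tau-\alpha_i)$ and $\mathcal B(\tau)=\prod_{j=0}^3(\tau-\beta_j)$. We
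use two facts from \cite[section 3]{Gurau}; see also \cite[section III.B]{DL}.
\begin{itemize}
\item $\mathcal A-\mathcal B$ is a quadratic polynomial with leading coefficient $c_0>0$ and
discriminant $-(24V)^2$. We call $\tau_*$ its root in the upper half-plane.
\item If the edge $e$ belongs to the faces $i,i'$ and the quadrilaterals $j,j'$, then
\begin{equation}\label{eq:angle}
 \theta_e=\arg(\tau_*-\alpha_i)+\arg(\tau_*-\alpha_{i'})-\arg(\beta_j-\tau_*)-\arg(\beta_{j'}-\tau_*).
\end{equation}
\end{itemize}
The computation in \cite{Gurau} gives \eqref{eq:angle} modulo $\pi$. With principal branches it holds
exactly for the equilateral tetrahedron $l_e=1$, where $\tau_*=(11+i/\sqrt2)/3$, and therefore on all
of $\T$.

On the upper half-plane define, with principal branches,
\[
 f(\tau)=\sum_i(\tau-\alpha_i)\log(\tau-\alpha_i)+\sum_{j=1}^3(\beta_j-\tau)\log(\beta_j-\tau)
 -\tau\log\tau-i\pi\tau .
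\]
Then $e^{f'}=\mathcal A/\mathcal B$. So $f'(\tau_*)\in2\pi i\mathbb Z$, and the equilateral case shows
that $f'(\tau_*)=0$. Consequently
$f(\tau_*)=\sum\beta_j\log(\beta_j-\tau_*)-\sum\alpha_i\log(\tau_*-\alpha_i)$. We use
\eqref{eq:angle} for the imaginary part. For the real part we use
$c_0|\tau_*-\alpha_i|^2=-\mathcal B(\alpha_i)$ and $c_0|\tau_*-\beta_j|^2=\mathcal A(\beta_j)$. This
gives
\begin{equation}\label{eq:fstar}
 f(\tau_*)=d-iS,\qquad f''(\tau_*)=\frac{24iV}{\mathcal B(\tau_*)},\qquad
 d=\frac12\sum_{i=1}^4\sum_{j=0}^3(\beta_j-\alpha_i)\log|\beta_j-\alpha_i| .
\end{equation}
By Stirling's formula, $\Delta^2=(2\pi)^4e^{2\lambda d}(1+O(1/\lambda))$ for $\Re\lambda\ge0$.

\subsection{Choice of the contours}

\begin{lm}\label{lm:paths}
Let $h=\Im f$ and $\sigma=S/\pi$. Then $\alpha_4<\sigma<\beta_1$. For large $R$ there are paths
$\gamma_1,\gamma_2$ in the upper half-plane, with real endpoints, which cross $\tau_*$ along straight
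segments in the directions of steepest change of $h$, such that:
\begin{itemize}
\item $\gamma_1$ joins $-R$ to some $\sigma_1\in(\sigma,\beta_1)$ within $\{\Re\tau<\beta_2\}$, and
$h<-S$ on $\gamma_1\setminus\{\tau_*\}$;
\item $\gamma_2$ joins some $\sigma_2\in(\alpha_4,\sigma)$ to $R$ within $\{\Re\tau>\alpha_3\}$, and
$h>-S$ on $\gamma_2\setminus\{\tau_*\}$.
\end{itemize}
\end{lm}

\begin{proof}
The harmonic function $h$ extends continuously to $\R$. The points $\alpha_i,\beta_j$ divide $\R$ into
nine intervals, some possibly empty. On these $h$ has the slopes $\pi\cdot(2,3,2,1,0,-1,0,1,2)$, and
$h=-\pi\tau$ on $[\alpha_4,\beta_1]$. At infinity $f'=2\pi i+O(\tau^{-2})$, so $h+S$ changes sign
exactly once on a large semicircle.

Near $\tau_*$ the set $\{h\ne-S\}$ consists of four sectors. By the maximum principle, each lies in a
component that reaches the boundary of the closed half-disc of radius $R$. Opposite sectors lie in
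different components, since otherwise a closed curve through $\tau_*$ would cut off one of the other
two. Hence the boundary contains two arcs on which $h>-S$ and two on which $h<-S$. In view of the
slopes this forces $\alpha_4<\sigma<\beta_1$, and there are no further arcs. Joining opposite arcs
through $\tau_*$ gives the paths, except for the restrictions on $\Re\tau$.

For these, write $\tau=\tau'+i\tau''$ with $\tau''>0$ and note that
\[
 \frac{\partial h}{\partial\tau'}=\sum_i\arg(\tau-\alpha_i)-\arg\tau
 +\sum_{j=1}^3|\arg(\beta_j-\tau)|-\pi .
\]
We always have $\arg(\tau-\alpha_1)>\arg\tau$. If $\tau'\le\alpha_3$ or $\tau'\ge\beta_2$, two of the
other terms are at least $\pi/2$, so the derivative is positive. Thus $\alpha_3<\Re\tau_*<\beta_2$.
For small $\epsilon>0$ we may therefore replace $\tau'$ by $\min(\tau',\beta_2-\epsilon)$ on $\gamma_1$
and by $\max(\tau',\alpha_3+\epsilon)$ on $\gamma_2$.
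\end{proof}

\subsection{Behaviour at zero and at infinity}

\begin{lm}\label{lm:limits}
(a) The functions $\lambda^{-3/2}\Phi_\pm$ are continuous on $\T\times\{\Re\lambda\ge0\}$. At
$\lambda=0$ they are positive multiples of $e^{\pm i\phi_0}$, where $0<\phi_0<\pi/4$.

(b) For each $l\in\T$ there is a sign $\varepsilon$ such that $\Phi_\pm(\lambda)\to\varepsilon$ as
$\lambda\to\infty$ in $\Re\lambda\ge0$. On the imaginary axis the convergence is locally uniform in
$l$.
\end{lm}

\begin{proof}
Continuity is clear. Putting $t=-\frac14+is$ we find
\[
 iJ_+(0)=\frac1{4\pi^2}\int_\R|\Gamma(\tfrac14+is)|^8\,(1+i\cosh2\pi s)\,ds .
\]
This number has argument in $(\frac\pi4,\frac\pi2)$, which proves (a).

For (b) we first let $\frac\pi2-\epsilon\le\arg\lambda\le\frac\pi2$ with small $\epsilon$, and consider
\[
 I_1=J_+-e^{2\pi i\lambda\beta_1}J_-,\qquad I_2=J_-+e^{-2\pi i\lambda\alpha_4}J_+ .
\]
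Their integrands are obtained from $H$ by the replacements
\[
 \Gamma(\lambda\beta_1-t)\to\frac{-2\pi i\,e^{i\pi\lambda\beta_1}}{\Gamma(1+t-\lambda\beta_1)},\qquad
 \Gamma(t-\lambda\alpha_4+\hf)\to\frac{2\pi\,e^{-i\pi\lambda\alpha_4}}{\Gamma(\hf+\lambda\alpha_4-t)},
\]
respectively. Substitute $t=\lambda\tau$. The poles lie on nearly vertical half-lines, which go up
from the $\alpha_i$ and down from $\beta_1,\beta_2,\beta_3$. The half-line from $\beta_1$ is absent for
$I_1$, and that from $\alpha_4$ is absent for $I_2$. So we may use the contours
\[
 (-\infty,-R]\cup\bar\gamma_1\cup[\sigma_1,\infty)\quad\text{for }I_1,\qquad
 (-\infty,\sigma_2]\cup\gamma_2\cup[R,\infty)\quad\text{for }I_2,
\]
with small indentations above the $\beta_j$ in the first case and below the $\alpha_i$ in the second.

On $\bar\gamma_1$ and $\gamma_2$ the arguments of all Gamma functions stay in a sector
$|\arg z|\le\pi-\epsilon'$. By Stirling's formula the integrands are
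$(2\pi)^3\lambda^{-2}(-\mathcal B(\tau))^{-1/2}(1+O(1/\lambda))$ times $e^{\lambda\overline{f(\bar\tau)}}$
and $e^{\lambda f(\tau)}$, respectively. For $\lambda=iy$ these exponentials have strict maxima
$e^{-yS}$ and $e^{yS}$ at the stationary points.

On the rest of the contours we use
$|\Gamma(z+c)|^{\pm1}\le C(1+|z|)^Ce^{\pm\Re(z\log z-z)}$ for $c=0,\frac12,1$. This holds everywhere
for the lower sign, and for $|z|\ge1$, $|\arg z|\le\pi-\epsilon'$ for the upper sign. For $\lambda=iy$
and real $\tau$ the resulting exponents are $yh_1(\tau)$ and $yh_2(\tau)$, where $h_1,h_2$ are
piecewise linear with slopes
\[
 \pi\cdot(2,3,2,1,0,-1,0,-1,-2),\qquad\pi\cdot(2,3,2,1,0,1,0,-1,-2).
\]
Moreover $h_1=h$ on $(-\infty,\beta_1]$ and $h_2=-h$ on $[\alpha_4,\infty)$. So $h_1<-S$ and $h_2<S$
on the half-lines that we use. The exponents depend continuously on $\tau$, $\arg\lambda$ and $l$, and
they decrease linearly at infinity. Hence the strict inequalities survive the indentations and small
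changes of $\arg\lambda$ and $l$, with the segment through $\tau_*$ translated along with $\tau_*$.

Laplace's method and \eqref{eq:fstar} now give, locally uniformly in $l$,
\[
 I_1^2\sim-\frac{i(2\pi)^5}{24V\lambda^3}\,e^{2\lambda(d+iS)},\qquad
 I_2^2\sim\frac{i(2\pi)^5}{24V\lambda^3}\,e^{2\lambda(d-iS)} .
\]
By \eqref{eq:Phi} this means that the squares of
\[
 \Phi_+-ie^{2i\lambda(\pi\beta_1-S)}\Phi_-\qquad\text{and}\qquad
 \Phi_--ie^{2i\lambda(S-\pi\alpha_4)}\Phi_+
\]
tend to $1$. Both exponentials tend to $0$ by Lemma~\ref{lm:paths}. So each of $\Phi_\pm$ tends to a
sign in our sector, and by conjugation also in the conjugate sector.

Finally, Stirling's formula on the line $\Re t=\sigma\Re\lambda-\frac14$ gives
$|\Phi_\pm|\le\exp(C|\lambda|\log|\lambda|)$ for large $\lambda$ in the half-plane. The
Phragm\'en--Lindel\"of principle in $|\arg\lambda|\le\frac\pi2-\epsilon$ shows that $\Phi_\pm$ are
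bounded. By Lindel\"of's theorem the limits of $\Phi_+$ at $\pm i\infty$ agree and are attained
uniformly in the half-plane. The same real limit is then attained by $\Phi_-$.
\end{proof}

\section{Reality conditions on the imaginary axis}\label{sec:real}

\subsection{A quadratic polynomial and its roots}

From now on $y>0$, and we write
\[
 \Phi_\pm(iy)=X_\pm(y)+iY_\pm(y),\qquad a_i=e^{2y(\pi\alpha_i-S)},\qquad b_j=e^{2y(\pi\beta_j-S)},
 \qquad N=b_1b_2b_3 .
\]
Then $a_i<1<b_1$ by Lemma~\ref{lm:paths}, and $a_1a_2a_3a_4=b_0N$. Define
\[
 A(u)=\prod_{i=1}^4(u+a_i),\qquad B(u)=\prod_{j=1}^3(u-b_j),\qquad
 E(u)=\frac{A(u)-(u-b_0)B(u)}u .
\]
Thus $E$ is a quadratic polynomial with $E(b_j)=A(b_j)/b_j>0$. The central object is
\begin{equation}\label{eq:Q}
 Q(x)=\frac1{2\pi i}\oint\frac{u(u-b_0)(u-x)^2}{A(u)B(u)}\,du=\sum_{j=1}^3c_j(b_j-x)^2,
 \qquad c_j=\frac{b_j-b_0}{E(b_j)B'(b_j)} .
\end{equation}
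The contour encloses $b_1,b_2,b_3$ but not the $-a_i$. The second form assumes that the $b_j$ are
distinct; identities derived from it extend to all $l$ by continuity. A quarter of the discriminant of
$Q$ is
\[
 -\sum_{j<k}c_jc_k(b_j-b_k)^2=\prod_{j=1}^3\frac{b_j-b_0}{E(b_j)}\cdot
 \sum_{j=1}^3\frac{E(b_j)}{(b_j-b_0)B'(b_j)}=\frac{E(b_0)}{E(b_1)E(b_2)E(b_3)}=:\delta^2,
\]
by the residue theorem for $E/((u-b_0)B)$. We take $\delta>0$. So $Q$ has two distinct roots
$x_\pm\in\R\cup\{\infty\}$, which we label by $Q'(x_\pm)=\pm2\delta$. They depend analytically on $y$.
A dot denotes the derivative in $y$.

\begin{lm}\label{lm:roots}
(a) As $y\to0$, $x_\pm\to\mp1$. As $y\to\infty$, $x_+\sim2/\sum_{j=1}^3b_j^{-1}$ and
$x_-\sim-\frac12\sum_ia_i$.

(b) For all $y>0$, $x_+\ne\infty$ and $x_-\ne0$.

(c) Each root $x$ satisfies $2y\dot x\ge-|x^2-1|$ wherever it is finite. Consequently
$v=\frac{x-1}{x+1}$ satisfies $y\dot v\ge-|v|$ wherever $v$ is finite.
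\end{lm}

The proof is given in appendix~\ref{app:roots}.

\subsection{The reality conditions}

\begin{lm}\label{lm:real}
For all $y>0$,
\begin{equation}\label{eq:real}
 X_-=x_+Y_+,\qquad X_+=-Y_-/x_- .
\end{equation}
\end{lm}

\begin{proof}
Let $\lambda=iy$ and $u=b_0e^{-2\pi it}$, so that
$\sin\pi(\lambda\beta_j-t)=(u-b_j)/(2i\sqrt{ub_j})$. For polynomials $P$ of degree at most two put
\[
 [P]=\frac1{2\pi i}\int_{\Re t=-1/4}\prod_{i=1}^4\Gamma(t-\lambda\alpha_i+\hf)
 \prod_{j=0}^3\Gamma(\lambda\beta_j-t)\,\frac{P(u)}u\,dt,\qquad K(x)=[(u-b_0)(u-x)] .
\]
The reflection formula gives $[(u-b_j)(u-b_k)]=-4\pi^2\sqrt{b_jb_k}\,L_{jk}$ and
$K(x)=2\pi i(b_0J_--xJ_+)$. By \eqref{eq:Phi},
\begin{equation}\label{eq:K}
 K(x)/\Delta=C\,(\Phi_-+ix\Phi_+),\qquad\text{with $C>0$ independent of $x$.}
\end{equation}
We have $\prod_i\cos\pi\lambda(\beta_j-\alpha_i)=E(b_j)/(16b_j\sqrt{b_0N})$. This has two
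consequences. First, $|\Gamma(\hf+is)|^2=\pi/\cosh\pi s$ gives $|\Delta|^2=16\pi^4N\delta$. Second,
\eqref{eq:conj} and its permutations become
\[
 \overline{\Bigl[\frac{B(u)}{u-b_j}\Bigr]}=\frac{16\pi^4N}{\Delta^2}\,\frac{K(b_j)}{E(b_j)},
 \qquad j=1,2,3 .
\]
Expand $(u-b_0)(u-x)$ by Lagrange interpolation at $b_1,b_2,b_3$. Since $K$ is affine, we get for real
$x$
\[
 \overline{K(x)}=\frac{16\pi^4N}{\Delta^2}\sum_{j=1}^3c_j(b_j-x)K(b_j)
 =\frac{\bar\Delta}{\delta\Delta}\Bigl(Q(x)K'(x)-\frac12Q'(x)K(x)\Bigr).
\]
Hence $K(x_+)/\Delta$ is imaginary and $K(x_-)/\Delta$ is real. By \eqref{eq:K} this is
\eqref{eq:real}. The values of $y$ with $x_-=\infty$ are isolated and are covered by continuity.
\end{proof}

It follows that
\begin{equation}\label{eq:Z}
 Z(y):=\Re\bigl(\Phi_-(iy)\overline{\Phi_+(iy)}\bigr)=(1-x_+/x_-)\,Y_+Y_- .
\end{equation}
By Lemma~\ref{lm:roots}, the factor $1-x_+/x_-$ is finite, never zero, and tends to $2$ as $y\to0$. So
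it is positive.

\section{Positivity and the exact formula}\label{sec:pos}

\subsection{Deformation of the tetrahedron}

\begin{lm}\label{lm:equi}
For the equilateral tetrahedron, $Y_+(y)Y_-(y)\ne0$ for all $y>0$.
\end{lm}

This is proved in appendix~\ref{app:equi}. We now extend it to all tetrahedra. We use Hopf's lemma in
the following form. Suppose that $F$ is holomorphic near $iy_0$, that $F(iy_0)$ is real, and that
$\Im F>0$ at the nearby points with $\Re\lambda>0$. Then $\frac d{dy}\Re F(iy)<0$ at $y_0$.

\begin{lm}\label{lm:pos}
For every $l\in\T$ we have $Y_\pm(y)>0$ for all $y>0$, and $\Re(\Phi_-/\Phi_+)>0$ for $\Re\lambda>0$.
\end{lm}

\begin{proof}
Let $\mathcal G\subset\T$ be the set of $l$ for which $Y_\pm>0$ on $(0,\infty)$. By
Lemma~\ref{lm:limits}(a), $\arg\Phi_\pm(iy)\to\frac{3\pi}4\pm\phi_0$ as $y\to0$, so $Y_\pm>0$ for small
$y$. Hence, by \eqref{eq:Z}, $l\in\mathcal G$ if and only if $Z>0$ on $(0,\infty)$. By
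Lemma~\ref{lm:equi}, $\mathcal G$ is not empty. It is open, because $y^{-3}Z$ is continuous on
$\T\times[0,\infty)$ and positive at $y=0$, while $Z\to1$ locally uniformly as $y\to\infty$. It remains
to show that $\mathcal G$ is closed in $\T$.

\emph{Step 1: the interior of the half-plane.} Let $l\in\T$ be in the closure of $\mathcal G$, so that
$Y_\pm\ge0$. The function $\Phi_+/\lambda$ is continuous on the closed half-plane and vanishes at $0$
and $\infty$. Its real part at $\pm iy$ is $Y_\pm(y)/y\ge0$. Hence
\begin{equation}\label{eq:herg}
 \Re(\Phi_+/\lambda)>0\qquad(\Re\lambda>0).
\end{equation}
In particular $w=i\Phi_-/\Phi_+$ is holomorphic for $\Re\lambda>0$. If $l\in\mathcal G$, then $w$ is
continuous up to the boundary, including $0$ and $\infty$, and
$\Im w(\pm iy)=Z(y)/|\Phi_+(\pm iy)|^2>0$. So $\Im w>0$ in the half-plane. On the closure of
$\mathcal G$ we get $\Im w\ge0$ by passing to the limit, and then $\Im w>0$ because $w(\infty)=i$.

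\emph{Step 2: a zero is a tangency.} Suppose that $Y_+$ or $Y_-$ vanishes at some $y_0>0$. As
$Y_\pm\ge0$, the zero is at least double. If both vanished, $\Phi_+$ would have a double zero at $iy_0$
by \eqref{eq:real}. This contradicts \eqref{eq:herg} and Hopf's lemma, so exactly one vanishes. By
\eqref{eq:real},
\[
 w(iy)=\frac{ix_+Y_+-Y_-}{iY_+-Y_-/x_-} .
\]
Thus, as a curve on the Riemann sphere, $w(iy)$ agrees with $x(y)$ up to $O((y-y_0)^2)$. Here $x=x_+$
if $Y_-(y_0)=0$, and $x=x_-$ if $Y_+(y_0)=0$.

\emph{Step 3: a tangency is impossible.} If $x(y_0)=\pm1$, Hopf's lemma for $w$ gives $\dot x(y_0)<0$,
which contradicts Lemma~\ref{lm:roots}(c). Otherwise put $W=(w-1)/(w+1)$ and $v=(x-1)/(x+1)$, so that
$W(iy_0)=v(y_0)$ is real and non-zero. We have $0<\arg W<\pi$ in the half-plane. On the positive axis
$|w|=1$, so $\arg W=\pi/2$ there. Consider the bounded harmonic functions
\[
 \arg\lambda\pm\Bigl(\arg W-\frac\pi2\Bigr)
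\]
on the open first quadrant. They have non-negative lower limits on both bounding rays. They are not
identically zero, since $W(\infty)=i$. Hence they are positive.

If $v(y_0)>0$, the function with the upper sign vanishes at $iy_0$. Hopf's lemma for
$\log(-i\lambda W)$ then gives $\frac d{dy}\log(yv)<0$. If $v(y_0)<0$, the function with the lower sign
vanishes, and Hopf's lemma for $\log(i\lambda/W)$ gives $\frac d{dy}\log(y/|v|)<0$. In both cases
$y\dot v<-|v|$ at $y_0$, which contradicts Lemma~\ref{lm:roots}(c).

So $\mathcal G$ is closed. As $\T$ is connected, $\mathcal G=\T$. The last claim of the lemma was
obtained in Step 1.
\end{proof}

\subsection{Final result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\begin{equation}\label{eq:rho}
 \rho_l(y)=\frac{\Im\Phi_+(iy)}{\pi y},\qquad\text{that is,}\qquad
 \rho_l(\pm y)=\frac{Y_\pm(y)}{\pi y}\quad(y>0).
\end{equation}
This function is positive by Lemma~\ref{lm:pos}, and it has the stated scaling property. As
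$y\to\infty$, Lemmas~\ref{lm:limits}, \ref{lm:roots} and~\ref{lm:real} give
\[
 Y_+=\frac{X_-}{x_+}\sim\frac\varepsilon2\sum_{j=1}^3b_j^{-1},\qquad
 Y_-=-x_-X_+\sim\frac\varepsilon2\sum_{i=1}^4a_i .
\]
Positivity forces $\varepsilon=1$, and we obtain \eqref{eq:tails}.

The function $F=\Phi_+/\lambda$ is continuous on the closed half-plane and $O(1/\lambda)$ at infinity.
Cauchy's formula at $\lambda$ and at $-\bar\lambda$ gives
$F(\lambda)=\frac1\pi\int\Re F(iy)\,(\lambda-iy)^{-1}dy$. In other words,
\begin{equation}\label{eq:stieltjes}
 \Phi_+(\lambda)=\int_\R\frac{\rho_l(y)\,dy}{1-iy/\lambda}\qquad(\Re\lambda>0).
\end{equation}
Letting $\lambda\to+\infty$ shows that $\int\rho_l=1$. Putting $\lambda=1$ and using
Lemma~\ref{lm:racah} gives \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) By \eqref{eq:stieltjes}, the difference in \eqref{eq:bound} is the real part of
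\[
 (-1)^ne^{i\omega}\int_\R\frac{y^{2n}\rho_l(y)}{1-iy}\,dy,
\]
whose modulus is less than $m_{2n}$. If all six spins equal an integer $j\to\infty$, this real part is
$(-1)^nm_{2n}(\cos\omega+O(1/j))$ by scaling. The phases
$\omega=(6j+3)\arccos(-\frac13)+\frac\pi4$ are dense modulo $2\pi$, so the constant is optimal.

(ii) By \eqref{eq:tails}, the Borel transform $\sum_km_k(i\zeta)^k/k!$ converges near $0$. It equals
$\int e^{iy\zeta}\rho_l(y)\,dy$, which is holomorphic and bounded in a strip around $\R$. Its integral
against $e^{-\zeta}$ over $\R_+$ is $\Phi:=\Phi_+(1)$. The $[n-1/n]$ Pad\'e approximant is the
$n$-point Gauss quadrature of $\int(1-iyz)^{-1}\rho_l(y)\,dy$. The moment problem is determinate by
\eqref{eq:tails}, so the quadrature measures converge weakly to $\rho_l\,dy$. Thus the approximants at
$z=1$ converge to $\Phi$.

(iii) Formula \eqref{eq:stieltjes} gives $|\Phi|<1$ and $\Re\Phi>0$. Lemma~\ref{lm:pos} gives
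$\Re(\bar\Phi/\Phi)>0$, so $|\arg\Phi|<\pi/4$. The claim about the sign follows from
$\sqrt{12\pi V}\{6j\}=|\Phi|\cos(\omega+\arg\Phi)$.

(iv) Integrate \eqref{eq:tails} against $y^{2n}$.
\end{proof}

\section{Discussion and outlook}\label{sec:disc}

For Euclidean tetrahedra the Ponzano--Regge amplitude is completely determined by its perturbative
expansion around the Regge action. The corrections can only lower the envelope $(12\pi V)^{-1/2}$, and
they shift the phase by less than $\pi/4$. The coefficients $m_k$ can be computed by carrying Laplace's
method in section~\ref{sec:stat} to higher order. They obey all the inequalities of a moment sequence,
starting with $m_2>m_1^2$.

The late coefficients also have a geometric meaning. They are governed by
$\Omega=2\min(\pi\beta_1-S,\,S-\pi\alpha_4)$. The numbers $\pi\alpha_4$ and $\pi\beta_1$ are the
expressions for the Regge action in the two flat limits, in which the tetrahedron collapses to a
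triangle or to a convex quadrilateral. Along a ray $\lambda l$, truncation at $2n\approx\lambda\Omega$
makes the right-hand side of \eqref{eq:bound} of order $\lambda^{-1/2}e^{-\lambda\Omega}$.

Two cases are not treated here. The first is that of Minkowskian tetrahedra. Lemma~\ref{lm:sym} and
the Barnes integral in the proof of Lemma~\ref{lm:racah} remain available for them, but the stationary
points become real and our positivity argument does not apply. The second is that of larger graphs,
which are included in the alternation theorem of \cite{KS}. Our proof relies on having only two
stationary points, and we do not know whether an analogue of \eqref{eq:exact} holds for general spin
networks.

\appendix

\section{Motion of the roots}\label{app:roots}

Here we prove Lemma~\ref{lm:roots}.

\subsection{Limits}

At $y=0$ the integral \eqref{eq:Q} gives $Q(x)=(1-x^2)/16$, so $x_\pm\to\mp1$. For $y>0$, moving the
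contour to the unit circle gives $NQ(x)=\varphi_{-1}-2\varphi_0x+\varphi_1x^2$, where
\[
 \sum_{k\in\mathbb Z}\varphi_ku^k=\frac{1-b_0/u}{\prod_i(1+a_i/u)\prod_{j=1}^3(1-u/b_j)}
 \qquad(|u|=1).
\]
As $y\to\infty$ we have $\varphi_0\to1$, $\varphi_1\sim\sum_{j\ge1}b_j^{-1}$ and
$\varphi_{-1}\sim-\sum a_i$. This proves (a).

For the rest we may assume that $a_1<\dots<a_4$ and $b_1<b_2<b_3$. Indeed, we shall prove (c) together
with
\begin{equation}\label{eq:loc}
 -1\le x_+\le b_3,\qquad x_-\notin(-a_3,b_3).
\end{equation}
These statements imply (b), and they persist under limits in $l$.

\subsection{Two preliminary facts}

First,
\begin{equation}\label{eq:Epos}
 E(u)>0\qquad\text{for real }u\notin(b_1,b_2).
\end{equation}
To see this, put $D=(u-b_0)B$. On $(0,b_0]$ we have $D<D(0)=A(0)<A$. On $[b_0,b_1]\cup[b_2,b_3]$ we
have $D\le0$, and for $u\ge b_3$ we have $D<u^4<A$. This settles $u>0$. The coefficients of $u^2$ and
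$u^0$ in $E$ are positive, so for $u\le0$ it suffices to show that the coefficient of $u$ is not. That
coefficient is $\sum_{i<i'}a_ia_{i'}-\sum_{0\le j<j'}b_jb_{j'}$. Let $\Pi=b_0N$. Each of the two sums
consists of three terms $z+\Pi/z$, with $z=a_1a_i\in(\Pi,1)$ in the first and $z=b_jb_{j'}>1$ in the
second. Such a term is less than $1+\Pi$ in the first case and greater in the second.

Second, for $1<x\le b_3$ the functions
\begin{equation}\label{eq:mono}
 \frac{u(u-b_0)(x-u)}{A(u)}\quad\text{and}\quad\frac{(u-b_0)^2(x-u)^2}{A(u)}
 \quad\text{are strictly decreasing on }[1,x].
\end{equation}
Indeed $u/(u+a_i)>\frac12$. So their logarithmic derivatives, multiplied by $u$, are less than $\chi$
and $2\chi$ respectively, where $\chi=\frac{b_0}{u-b_0}-\frac u{x-u}$. Finally $\chi<0$, because
$b_0x<1\le u^2$.

By \eqref{eq:Q}, $-Q(b_3)$ is the divided difference at $b_1,b_2$ of the first function in
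\eqref{eq:mono}, with $x=b_3$. Hence $Q(b_3)>0$, and neither root ever equals $b_3$.

\subsection{A formula for the velocity}

Let $x=x_\pm$ be finite and different from $b_1,b_2$. The excluded values of $y$ are isolated, so (c)
extends to them by continuity. Put $P=(u-b_0)(u-x)$. The equation $Q(x)=0$ says that there is a
polynomial $p$ of degree at most one with $p(b_j)=(b_j-b_0)(b_j-x)^2/E(b_j)$ for $j=1,2,3$. Then
$(u-b_0)(u-x)^2=pE+\kappa B$ for some constant $\kappa$. With $q=(u-b_0)p-\kappa u$ we obtain
\begin{equation}\label{eq:pq}
 P^2=qE+\kappa A,\qquad \Theta:=\frac{u(u-b_0)(u-x)^2}{AB}=\frac pB-\frac qA .
\end{equation}
Partial fractions give $Q'(x)=2p(x)/B(x)$. Evaluating the identities at $u=x$, $b_0$ and $-a_i$, we
find
\begin{equation}\label{eq:values}
 p(x)=\pm\delta B(x),\qquad\kappa=\mp\delta E(x),\qquad q(b_0)=-\kappa b_0,\qquad q(-a_i)\ge0,
\end{equation}
and $q(x)=\pm\delta A(x)$ if $E(x)\ne0$.

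Since $y\dot a_i=a_i\log a_i$ and $y\dot b_j=b_j\log b_j$, at fixed $x$ we have
\[
 y\,\partial_y\log\Theta=\sum_{j=1}^3\frac{b_j\log b_j}{u-b_j}
 -\sum_i\frac{a_i\log a_i}{u+a_i}-\frac{b_0\log b_0}{u-b_0} .
\]
By \eqref{eq:pq}, $\frac1{2\pi i}\oint\Theta\,du/(u-c)$ equals $-q(c)/A(c)$ for $c=b_1,b_2,b_3$, and
$-p(c)/B(c)$ for $c=-a_i$ or $c=b_0$. Differentiating $Q(x)=0$ therefore gives
\begin{equation}\label{eq:vel}
 \pm2\delta\,y\dot x=\sum_u\bigl|\log|u|\bigr|\,g(u),\qquad
 g(u)=\frac{P(u)^2}{E(u)^2}-\frac{\kappa|u|}{E(u)} .
\end{equation}
The sum runs over the eight points $-a_1,\dots,-a_4,b_0,\dots,b_3$. At these points $E>0$, and $g$ has
the alternative expressions
\begin{equation}\label{eq:galt}
 g(b_j)=\frac{q(b_j)}{E(b_j)}\quad(0\le j\le3),\qquad g(-a_i)=\frac{a_i\,p(-a_i)}{B(-a_i)} .
\end{equation}

\subsection{The root $x_+$}

If $E(x)\ge0$, then $\kappa\le0$ and $\dot x\ge0$ by \eqref{eq:vel}. By \eqref{eq:Epos} this applies
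whenever $x\le1$. As $x_+$ starts at $-1$ and never equals $b_3$, we get $-1\le x_+<b_3$.

Now let $E(x)<0$, so that $b_1<x<b_2$ and $\kappa>0$. From $q(-a_1)\ge0>q(b_0)$ and $q(x)>0$ we see
that $q>0$ on $[x,\infty)$. Hence $g(b_2)$ and $g(b_3)$ are positive. The polynomial $E$ has a zero in
$(b_1,x)$, and $P^2/A=\kappa$ there. By \eqref{eq:mono}, $P^2/A>\kappa$ at $b_1$, so $g(b_1)>0$ as
well.

The other five points satisfy $u<1$. As $E$ is convex and $E(b_1)>0$,
\[
 \frac{|E(x)|}{E(u)}\le\frac{x-b_1}{b_1-u}\le\frac{x-1}{1-u} .
\]
Dropping the first term of $g$ at these points, we obtain
\[
 2y\dot x\ge-(x-1)\Bigl(\sum_i\frac{a_i\log(1/a_i)}{1+a_i}+\frac{r}{e^r-1}\Bigr),\qquad
 r=\log\frac1{b_0}\ge\sum_i\log\frac1{a_i} .
\]
If $r\le2$, the bracket is at most $r/2+1\le2$. If $r\ge2$, it is at most $4/e+2/(e^2-1)<2$. Since
$2<x+1$, this proves (c) for $x_+$.

\subsection{The root $x_-$}

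Suppose that $x_-=-a_3$. Then $\kappa>0$, and \eqref{eq:pq} gives $q(-a_3)=0$, $q(-a_2)>0$ and
$q'(-a_3)=-\kappa A'(-a_3)/E(-a_3)<0$. Together with $q(b_0)<0$, this produces three zeros of the
non-zero quadratic $q$, which is absurd. So $x_-$ never equals $-a_3$ or $b_3$. For large $y$ we have
$x_-\sim-a_4/2<-a_3$. This proves \eqref{eq:loc}.

Consequently $E(x)>0$, $\kappa>0$ and $g(b_0)<0$. Also $p(b_0)=-\kappa B(b_0)/E(b_0)>0$. The
coefficient of $u^2$ in $q$ is the slope $p'$ of $p$.

\emph{The case $p'\le0$.} Then $p(-a_i)>0$. Moreover $q$ is concave with $q(-a_1)\ge0>q(b_0)$, so
$q(b_j)<0$ for all $j$. By \eqref{eq:galt} all eight values of $g$ are negative, and $\dot x>0$.

\emph{The case $p'>0$.} Then $q=p'\cdot(u-r_1)(u-r_2)$ with $-a_1\le r_1<b_0<r_2$. We cannot have
$x>b_3$, since this would give $p(x)=-\delta B(x)<0<p(b_0)$. So $x<-a_3$, and $q(x)=-\delta A(x)$ is
positive. Hence $x=-s$ with $a_3<s<a_4<1$. As $p(x)>0$ and $p$ increases, $g(-a_i)<0$ for $i\le3$. It
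remains to bound $g$ at $-a_4$ and at $b_1,b_2,b_3$.

From $A(b_0)\ge A(0)=b_0N$ and $\prod_{j\ge1}A(b_j)=\prod_i|B(-a_i)|\le B(-a_4)^4$ we get
$\delta B(-a_4)^2\ge N>1$. Therefore
\[
 g(-a_4)\le\frac{P(-a_4)^2}{E(-a_4)^2}=\frac{a_4^2(a_4-s)^2}{B(-a_4)^2}\le\delta\,a_4(1-s).
\]
For $b\in\{b_1,b_2,b_3\}$ the location of $r_1$ and $r_2$ gives
\[
 q(b)\le q(x)\,\frac{(b+a_1)\,b}{(s-a_1)\,s},\qquad q(x)=\delta(s-a_1)(s-a_2)(s-a_3)(a_4-s).
\]
Hence $g(b)=bq(b)/A(b)\le\delta s(1-s)/b$. Since $a\log(1/a)\le1/e$ and $(\log b)/b\le1/e$, formula
\eqref{eq:vel} yields
\[
 -2y\dot x\le(1-s)\,\frac{1+3s}{e}\le1-s^2 .
\]
This completes the proof of Lemma~\ref{lm:roots}. \qed

\section{The equilateral case}\label{app:equi}

Here we prove Lemma~\ref{lm:equi}. We may take $l_e=1$. All parameter lists of $L$ below are written
in units of $iy$. After a translation, $L_{01}$ has the parameters $(0,0,0,0;-3,1|1,1)$. One
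application of \eqref{eq:move} gives
\[
 \frac{L_{01}}\Delta=\frac{\Lambda}{|\Gamma(\hf+iy)|^4},\qquad\Lambda=L(-1,-1,1,1;-2,0|2,0).
\]
By \eqref{eq:K} and \eqref{eq:real}, $\Lambda$ is a real multiple of
\[
 \Phi_-+ib_1\Phi_+=(x_+-b_1)Y_++i(1-b_1/x_-)Y_- .
\]
It therefore suffices to show that $\Im\Lambda\ne0$ and $\Re\Lambda\ne0$. We have
\begin{equation}\label{eq:Lambda}
 \Lambda=\frac1{2\pi i}\int_{\Re t=-1/4}\frac{\pi^2\,T(t)\,dt}{\sin\pi t\,\sin\pi(t-2iy)},\qquad
 T(t)=\frac{\Gamma(t+\hf+iy)^2\,\Gamma(t+\hf-iy)^2}{\Gamma(1+t)^2\,\Gamma(1+t+2iy)\Gamma(1+t-2iy)} .
\end{equation}

\subsection{The imaginary part}

Since $T(t)=O(t^{-2})$ to the right of the contour, we may close it there:
\[
 \Lambda=\frac{\pi}{i\sinh2\pi y}\sum_{n\ge0}\bigl(T(n)-T(n+2iy)\bigr).
\]
As $T(n)>0$, it is enough to prove $|T(n+2iy)|<T(n)$. Put $z_k=y^2/(k+\frac12)^2$. The product formula
$|\Gamma(c+is)|^2=\Gamma(c)^2\prod_{k\ge0}(1+s^2/(c+k)^2)^{-1}$ gives
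\[
 \frac{|T(n+2iy)|^2}{T(n)^2}=\prod_{k\ge n}\frac{(1+z_k)^2}{(1+9z_k)^2}
 \Bigl(1+\frac{16y^2}{(k+1)^2}\Bigr)<\prod_{k\ge n}\frac{(1+z_k)^2(1+16z_k)}{(1+9z_k)^2} .
\]
A factor on the right exceeds $1$ exactly when $z_k>3$, which holds for an initial segment of the
indices $k$. So the product is at most the larger of $1$ and its value for $n=0$. With $s=\pi y$, that
value is $\cosh^2s\cosh4s/\cosh^23s$. It is at most $1$, because
\[
 4(\cosh^23s-\cosh^2s\cosh4s)=\cosh6s-2\cosh4s-\cosh2s+2
\]
has non-negative Taylor coefficients. Hence $\Im\Lambda<0$.

\subsection{The real part}

Adding \eqref{eq:Lambda} to its conjugate gives
$\Re\Lambda=\cosh(2\pi y)\,L(1,-1,1,-1;0,0|2,-2)$. Two applications of \eqref{eq:move}, with a
reordering in between, lead to
\[
 (1,-1,1,-1;0,0|2,-2)\to(2,0,0,-2;-1,1|1,-1)\simeq(0,0,2,-2;-1,1|-1,1)\to(-1,-1,3,-1;0,0|0,0).
\]
So we must show that $\psi_0\ne0$, where
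\[
 \psi_n=\frac1{2\pi i}\int_{\Re t=-1/4}F_n(t)\,dt,\qquad
 F_n(t)=\Gamma(t+\hf-3iy)\,\Gamma(t+\hf+iy)^3\,\frac{\Gamma(-t)\,\Gamma(n-t)}{\Gamma(1+t)\Gamma(1+t+n)} .
\]
On $\Re t=\frac14$ and for $n\ge1$, the beta integral gives
$|\Gamma(n-t)/\Gamma(1+t+n)|\le\Gamma(n-\frac14)/\Gamma(n+\frac54)$. Moving the contour to that line,
across the pole at $0$, we find
\begin{equation}\label{eq:psilim}
 n\psi_n\to\Gamma(\hf-3iy)\Gamma(\hf+iy)^3\ne0 .
\end{equation}

Next we derive a recursion relation, which is a case of Wilson's difference equation. Let
$U(m)=(m-3iy)(m+iy)^3=m^4+6y^2m^2+8iy^3m-3y^4$ and $n\ge1$. The function $t^2F_n(t)$ has no poles in
$-\frac14\le\Re t\le\frac34$. Hence $(t+1)^2F_n(t+1)-t^2F_n(t)$ has integral zero. This expression is
$F_n(t)$ times
\[
 \frac{U(t+\hf)}{(t+1)^2-n^2}-t^2
 =n^2+\hf+6y^2+\frac{U(n-\hf)}{2n(t+1-n)}-\frac{U(-n-\hf)}{2n(t+1+n)} .
\]
We also have $F_n/(t+1\pm n)=\pm(F_n+F_{n\pm1})/(2n\pm1)$. Collecting terms gives
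\begin{equation}\label{eq:rec}
 \frac{U(-n-\hf)}{2n+1}\,\psi_{n+1}+\frac{U(n-\hf)}{2n-1}\,\psi_{n-1}=(e_n^++e_{n-1}^-)\,\psi_n,
\end{equation}
where, with $m=n+\frac12$ and $M=m^4+6y^2m^2+3y^4$,
\[
 e_n^\pm=\frac{M+\hf m^2\mp m^3}{2m}>0 .
\]
Put $k_n=|U(m)|/2m=|U(-m)|/2m$. Since $|U(m)|\le M$ and $(M+\frac12m^2)^2-m^6\ge M^2$, we have
$e_n^+e_n^-\ge k_n^2$. By \eqref{eq:rec}, the numbers $D_n=k_n|\psi_{n+1}|-e_n^+|\psi_n|$ satisfy
\[
 D_n\ge e_{n-1}^-|\psi_n|-k_{n-1}|\psi_{n-1}|\ge\frac{e_{n-1}^-}{k_{n-1}}\,D_{n-1} .
\]

Suppose that $\psi_0=0$. Then $\psi_1\ne0$ by \eqref{eq:rec} and \eqref{eq:psilim}, so $D_0>0$. For
large $n$ we have $k_n\sim n^3/2$ and $e_n^\pm/k_n=1\mp1/n+O(n^{-2})$. Thus $D_n\ge cn$ for some $c>0$,
and for large $n$
\[
 (n+1)|\psi_{n+1}|\ge\bigl(1+O(n^{-2})\bigr)\,n|\psi_n|+\frac cn .
\]
Summation shows that $n|\psi_n|$ is unbounded, contrary to \eqref{eq:psilim}. Hence $\psi_0\ne0$, and
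Lemma~\ref{lm:equi} is proved. \qed

\end{document}
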